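\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Var}{Var}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Conditional expectations in log-linear models]{Conditional expectations in log-linear models and a finite de Finetti theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

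\begin{abstract}
In any log-linear model, the expected cell counts given the sufficient statistic differ from their maximum likelihood estimates by at most $2m\Delta$. Here $m$ is the number of residual degrees of freedom and $\Delta$ is the largest entry of a circuit. The bound does not depend on the sample size, the margins or the odds, and it is optimal up to the factor~$2$. We deduce a finite de Finetti theorem, with error of order $k/N$ and an explicit constant, for every additive statistic on a finite alphabet.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

There are two traditional ways to fit a table of counts to its margins. One is to average over all tables with those margins, using the conditional distribution that underlies Fisher's exact test. This gives the unbiased estimate of minimum variance, but it requires a sum over the lattice points of a polytope. The other is to maximize the likelihood, which is a convex optimization problem on the same polytope.

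For the model of independence in a two-way table the two answers are equal. For the Hardy--Weinberg model they are not. If $N$ individuals carry $a$ copies of one allele and $b=2N-a$ copies of the other, the two estimates of the number of heterozygotes are
\[
\frac{ab}{2N-1}\qquad\text{and}\qquad\frac{ab}{2N}.
\]
Their difference is at most $1/2$, however large or unbalanced the sample is. A bounded difference also occurs for $2\times2$ tables with an arbitrary odds ratio. There a cell count is a sum of independent Bernoulli variables \cite{KY}, so its mean lies within one of its mode \cite{Darroch}.

For general models the comparison has been asymptotic. Takayama, Kuriki and Takemura \cite{TKT} show that the two estimates agree to leading order when the odds are fixed and the margins tend to infinity along an interior ray. Estimates of this kind rest on a normal approximation, which is not available when some fitted values are small. Two-way tables have also been studied recently in connection with entropic optimal transport \cite{DLP}. Uniform bounds are known for the \emph{mode} of the conditional distribution. They belong to the proximity theory of integer programming, due to Cook, Gerards, Schrijver and Tardos \cite{CGST} for linear objectives and to Hochbaum and Shanthikumar \cite{HS} for separable convex ones. These theorems do not locate the mean, because the standard deviation of a count is unbounded.

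The same comparison is the first case of a problem of Diaconis and Freedman. Condition $N$ independent observations on the value of an additive statistic, and look at the first $k$ of them. Their law should be close to that of $k$ independent observations from the associated exponential family. If the error is small \emph{uniformly in the value of the statistic}, one obtains a finite form of de Finetti's theorem. Diaconis and Freedman proved uniform bounds of order $k/N$ for several special families \cite{DF80,DF87}, and the title of \cite{DF87} records the search for a general theory. In \cite{DF88} they treated one-parameter families under uniform regularity assumptions. For the asymptotic theory at a fixed value of the average, see \cite{Zabell,VCC,DZ}.

In this article we bound the difference between the two estimates in every log-linear model, with no regularity assumptions (Theorem~\ref{thm:main}). We then settle the problem of Diaconis and Freedman for finite alphabets: the error is $O(k/N)$ for statistics of any dimension, uniformly in the value of the statistic and in the underlying distribution (Theorem~\ref{thm:definetti}).

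The proofs use no normal approximation. We replace factorials by Gamma functions, which gives a continuous distribution whose mean can be located by an integration by parts. We then couple it to the discrete distribution, so that the two samples are always at a bounded distance.

\section{Conditional Poisson distributions}\label{sec:setup}

Let $L\subseteq\Z^n$ be a lattice of rank $m\ge1$, and let $V\subseteq\R^n$ be its real span. We fix $u\in\N^n$, where $\N=\{0,1,2,\dots\}$, and a vector $y\in\R^n_{>0}$ of \emph{odds}. The main case is $L=\ker_\Z(A)$ for an integer matrix $A$, but $L$ need not be saturated.

\begin{definition}
The \emph{conditional Poisson vector} $X$ takes values in the fiber $(u+L)\cap\N^n$, with
\[
\PP(X=x)\ \propto\ \prod_{j=1}^n\frac{y_j^{x_j}}{x_j!}.
\]
The vector $\mu$ of \emph{fitted values} is the unique minimizer of the strictly convex function
\[
H(x)=\sum_{j=1}^n\Big(x_j\log\frac{x_j}{y_j}-x_j\Big)
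\]
on $(u+V)\cap\R^n_{\ge0}$, where $0\log0=0$.
\end{definition}

If $L=\ker_\Z(A)$, then $X$ is a vector of independent Poisson counts conditioned on $AX=Au$, and $\mu$ is the maximum likelihood estimate of their means in the log-linear model given by $A$ and $y$. Some coordinates of $\mu$ may vanish, in which case it is the extended estimate of \cite{Lauritzen}.

\begin{definition}
A \emph{circuit} is a nonzero vector of $L$ that has minimal support and is primitive in $L$. The circuits form a finite set $\cC=-\cC$. We put
\[
\Delta=\max_{c\in\cC}\|c\|_\infty .
\]
\end{definition}

If $L=\ker_\Z(A)$ and $A$ has full row rank, Cramer's rule shows that $\Delta$ is at most the largest absolute value of a maximal minor of $A$. For two-way tables with fixed row and column sums, $\Delta=1$.

Our main result will be obtained in Section~\ref{sec:proof} from Propositions~\ref{prop:mean} and~\ref{prop:coupling}.

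\begin{theorem}\label{thm:main}
For all $u$ and $y$,
\[
\E X-\mu\ \in\ 2m\cdot\conv(\cC).
\]
In particular, $|\E X_j-\mu_j|\le 2m\Delta$ for every $j$. Moreover,
\[
\sqrt{\Var X_j}\ \le\ \sqrt{\mu_j+m\Delta+1}+m\Delta .
\]
\end{theorem}

To state the second result, suppose that every vector of $L$ has coordinate sum zero, and let $N=u_1+\dots+u_n$. The \emph{type} of a word $\omega\in\{1,\dots,n\}^N$ is the vector in $\N^n$ that counts the occurrences of each letter. Choose $\omega$ among the words whose type lies in $u+L$, with probability proportional to $y_{\omega_1}\cdots y_{\omega_N}$. Its type is distributed as $X$. We write $Q_k$ for the law of $(\omega_1,\dots,\omega_k)$, and $\dtv(P,Q)=\max_B|P(B)-Q(B)|$ for the total variation distance.

\begin{theorem}\label{thm:definetti}
For all $u$ and $y$, and all $1\le k\le N$,
\[
\dtv\big(Q_k,\,(\mu/N)^{\otimes k}\big)\ \le\ 10\,nm\Delta\,\frac kN .
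\]
\end{theorem}

The proof, and the formulation in terms of mixtures, are in Section~\ref{sec:definetti}.

\section{Two examples on the size of the bound}

A fiber may have very few lattice points even when the sample is large. This already forces a dependence on $\Delta$.

\begin{example}
Let $D\ge2$, and take
\[
A=\begin{pmatrix}1&1&1\\0&1&D\end{pmatrix},\qquad u=(M,\,D-1,\,0).
\]
The circuits are $\pm(D-1,-D,1)$, so that $m=1$ and $\Delta=D$. For every $M$, the fiber consists of $u$ alone, and $\E X_2=D-1$. If $y_3\to\infty$ with $y_1$ and $y_2$ fixed, then $\mu$ tends to the other end of the real segment, where $\mu_2=0$.
\end{example}

The next example shows that the contributions of different circuits can add up. For any $m$ and $\Delta$, the number $2m\Delta$ in Theorem~\ref{thm:main} cannot be replaced by a number smaller than $m\Delta$.

\begin{example}\label{ex:sharp}
Fix $m,\Delta,\ell\ge1$ and $0<\theta<1$. We use unit vectors $e_0$, $e_{kl}$ and $e'_i$, and let $L$ be generated by
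\[
c^{(k)}=\Delta e_0+\sum_{l=1}^{\ell}e_{kl}-\sum_{i=1}^{\Delta+\ell}e'_i,\qquad k=1,\dots,m .
\]
This lattice is saturated, and its vectors have coordinate sum zero. Its circuits are the vectors $\pm c^{(k)}$ and $c^{(k)}-c^{(k')}$ with $k\ne k'$, so their largest entry is $\Delta$. In the coordinates $e_{kl}$, let $u$ be $0$ and let $y$ be $\theta$. In all other coordinates, let both $u$ and $y$ be equal to a large integer $M$.

Write $X=u+\sum t_kc^{(k)}$ and $t=\sum t_k$. The law of $(t_1,\dots,t_m)$, on the set $t\le M$, is proportional to
\[
\frac{M^{\Delta t}M!}{(M+\Delta t)!}\,
\Big(\frac{M!}{M^t(M-t)!}\Big)^{\Delta+\ell}\,
\prod_{k=1}^m\Big(\frac{\theta^{t_k}}{t_k!}\Big)^{\ell}.
\]
The first two factors are at most $1$ and tend to $1$ as $M\to\infty$. By dominated convergence, the limit of $\E t_k$ is at most $\varepsilon_\ell=\sum_{r\ge1}r(\theta^r/r!)^\ell$.

On the other hand, $\mu=u+s\sum c^{(k)}$, where
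\[
(1+m\Delta s/M)^{\Delta}\,(1-ms/M)^{-\Delta-\ell}\,s^\ell=\theta^\ell .
\]
Thus $s\le\theta$, and $s\to\theta$ as $M\to\infty$. The limit of $\mu_0-\E X_0$ is therefore at least $m\Delta(\theta-\varepsilon_\ell)$. This approaches $m\Delta$ if we let first $\ell\to\infty$ and then $\theta\to1$.
\end{example}

\section{Preliminaries on circuits and log-concave densities}

\begin{definition}
For $c\in\cC$ and $r\in V$, write $c\prec r$ if $r_j>c_j$ whenever $c_j>0$, and $r_j<c_j$ whenever $c_j<0$. A vector $r\in V$ is \emph{small} if there is no circuit $c$ with $c\prec r$.
\end{definition}

The following lemma is the geometric step in the proximity theorem of \cite{CGST}.

\begin{lemma}\label{lem:small}
Every small vector lies in $m\cdot\conv(\cC)$.
\end{lemma}

\begin{proof}
Let $r$ be small. Consider the vectors $v\in V$ with $\supp v\subseteq\supp r$ and $v_jr_j\ge0$ for all $j$. They form a pointed polyhedral cone of dimension at most $m$. The extreme rays of this cone have minimal support, so they are spanned by circuits. By Carath\'eodory's theorem, $r=\sum\lambda_kc^{(k)}$ for at most $m$ circuits in the cone, with $\lambda_k\ge0$.

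There is no cancellation in this sum, so $\lambda_k>1$ would give $c^{(k)}\prec r$. Hence all $\lambda_k\le1$. Since $0\in\conv(\cC)$, the claim follows.
\end{proof}

We need two standard facts about log-concave functions.
\begin{enumerate}
\item[(P)] A marginal of a log-concave function is log-concave \cite{Prekopa}.
\item[(BL)] If $T$ has density $e^{-U}$ on an interval, where $U$ is smooth and $U''>0$, then $\Var T\le\E[1/U''(T)]$ \cite{BL}.
\end{enumerate}
Let $\psi=\Gamma'/\Gamma$. On $(0,\infty)$ we have $\psi(t)<\log t$ and
\[
\psi'(t)=\sum_{k\ge0}\frac1{(t+k)^2}>\frac1t .
\]
In particular, $\psi'$ is decreasing and $\psi$ is concave.

\begin{lemma}\label{lem:onedim}
Let $T$ have density $h(t)/\Gamma(t)$ on $(0,\infty)$, where $h$ is log-concave. Then
\[
\E T-1<\exp\E\psi(T)<\E T\qquad\text{and}\qquad\Var T\le\E T .
\]
\end{lemma}

\begin{proof}
The expectations exist, because $h$ is bounded by an exponential and $\psi/\Gamma$ is bounded near $0$. Jensen's inequality gives $\E\psi(T)\le\psi(\E T)<\log\E T$.

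For the other two inequalities, first consider a variable $T_\lambda$ with density
\[
p_\lambda(t)=\frac{\lambda^t}{F\,\Gamma(t)},\qquad F=\int_0^\infty\frac{\lambda^t}{\Gamma(t)}\,dt,\qquad\lambda>0 .
\]
This density vanishes at $0$ and at $\infty$, and $p_\lambda'=(\log\lambda-\psi)p_\lambda$. Hence $\E\psi(T_\lambda)=\log\lambda$. Discarding the negative contribution of the interval $(0,1)$, we get
\[
\E T_\lambda-1<\frac1F\int_1^\infty\frac{(t-1)\lambda^t}{\Gamma(t)}\,dt
=\frac1F\int_1^\infty\frac{\lambda^t}{\Gamma(t-1)}\,dt=\lambda .
\]
By (BL), $\Var T_\lambda\le\E[1/\psi'(T_\lambda)]\le\E T_\lambda$. So the lemma holds for $T_\lambda$.

The mean of $T_\lambda$ depends continuously on $\lambda$, and it tends to $0$ and to $\infty$ with $\lambda$. Choose $\lambda$ so that $\E T_\lambda=\E T$. It is enough to show that
\begin{equation}\label{eq:order}
\E\varphi(T)\ge\E\varphi(T_\lambda)
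\end{equation}
for the concave functions $\varphi=\psi$ and $\varphi(t)=-t^2$. We use the sign change argument of Karlin and Novikoff \cite{KN}.

Let $p$ be the density of $T$. We may assume that the two laws are different. Since $p/p_\lambda$ is log-concave, the set where $p>p_\lambda$ is an interval, with endpoints $\alpha<\beta$. If $\alpha=0$ or $\beta=\infty$, then $p-p_\lambda$ changes sign only once, which is incompatible with equal means. So $0<\alpha<\beta<\infty$. Let $\ell$ be the affine function that agrees with $\varphi$ at $\alpha$ and $\beta$. Then $(\varphi-\ell)(p-p_\lambda)\ge0$ everywhere, while $\int\ell\,(p-p_\lambda)=0$. This proves \eqref{eq:order}.
\end{proof}

\section{A continuous distribution and its mean}

Define
\[
w_j(t)=\begin{cases}y_j^{\,t}/\Gamma(t+1)&\text{if }t>-1,\\0&\text{if }t\le-1,\end{cases}
\qquad\qquad w(z)=\prod_{j=1}^nw_j(z_j).
\]
Each $w_j$ is log-concave and Lipschitz on $\R$. Both $w_j$ and $w_j'$ decay faster than any exponential. Since $w$ is positive near $u$, the following definition makes sense.

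\begin{definition}
We denote by $Z$ a random vector in $u+V$ whose density, with respect to Lebesgue measure on this affine space, is proportional to $w$.
\end{definition}

\begin{proposition}\label{prop:mean}
The vector $\E Z-\mu$ is small. Moreover, $\Var Z_j\le\E Z_j+1$ for every $j$.
\end{proposition}

\begin{proof}
Let $J$ be the set of coordinates that do not vanish identically on $V$. Every circuit is supported in $J$. For $j\notin J$ the variable $Z_j=u_j$ is constant, and the variance bound is clear.

Let $j\in J$. By (P), the density of $Z_j$ is the product of $w_j$ and a log-concave function. Thus Lemma~\ref{lem:onedim} applies to $T=Z_j+1$. It gives the variance bound, and it shows that the positive number $g_j=\exp\E\psi(Z_j+1)$ satisfies
\begin{equation}\label{eq:g}
\E Z_j<g_j<\E Z_j+1 .
\end{equation}

Let $c$ be a circuit. Where $w$ is positive, its derivative in the direction $c$ is
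\[
w(z)\sum_jc_j\big(\log y_j-\psi(z_j+1)\big).
\]
As $w$ is Lipschitz and decays rapidly together with its gradient, this derivative has integral zero over $u+V$. Therefore
\begin{equation}\label{eq:toric}
\sum_{j\in\supp c}c_j\log\frac{g_j}{y_j}=0 .
\end{equation}

Now suppose that $c\prec\E Z-\mu$. If $c_j>0$, then \eqref{eq:g} gives $\mu_j<\E Z_j<g_j$. If $c_j<0$, then $c_j\le-1$, and \eqref{eq:g} gives $\mu_j>\E Z_j+1>g_j>0$. Consequently, $\mu+\varepsilon c$ has nonnegative coordinates for small $\varepsilon>0$. The right derivative of $H(\mu+\varepsilon c)$ at $\varepsilon=0$, which may be $-\infty$, is
\[
\sum_{j\in\supp c}c_j\log\frac{\mu_j}{y_j}<\sum_{j\in\supp c}c_j\log\frac{g_j}{y_j}.
\]
By \eqref{eq:toric} it is negative. This contradicts the minimality of $\mu$.
\end{proof}

\section{Coupling the discrete and continuous distributions}

The exchange $(x,z)\mapsto(x-c,z+c)$ is used in \cite{CGST,HS} to compare an integer optimum with a real one. To apply it to random points, we first write their laws as mixtures of very concentrated laws, by conditioning repeatedly on the sum of two independent samples. Conditioning on a sum is a known device, related to the doubling arguments of Lieb \cite{Lieb} and of Geng and Nair \cite{GN}, and we claim no novelty for it.

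\begin{proposition}\label{prop:coupling}
The vectors $X$ and $Z$ can be defined on one probability space so that $X-Z$ is almost surely small.
\end{proposition}

\begin{proof}
Let $W\ge0$ be a function that has positive finite sum on a coset $\Lambda$ of $L$ in $\R^n$. We write $\pi[W,\Lambda]$ for the probability distribution on $\Lambda$ proportional to $W$.

Let $X^0$ and $Z^0$ be independent, with the laws of $X$ and $Z$. Put $\Lambda=u+L$ and $\Lambda'=Z^0+L$, and let $W^0=w$. Lebesgue measure on $u+V$ is the integral, over a fundamental domain, of the counting measures on the cosets of $L$. Hence, given the random coset $\Lambda'$, the pair $(X^0,Z^0)$ has law $\pi[W^0,\Lambda]\otimes\pi[W^0,\Lambda']$.

For $k\ge0$, set
\[
S^k=X^k+Z^k,\qquad W^{k+1}(z)=W^k(z)\,W^k(S^k-z),
\]
and draw a new pair $(X^{k+1},Z^{k+1})$ from $\pi[W^{k+1},\Lambda]\otimes\pi[W^{k+1},\Lambda']$. Let $\mathcal F_k$ be the $\sigma$-field generated by $\Lambda',S^0,\dots,S^{k-1}$. It determines $W^k$, and the law of $(X^k,Z^k)$ given $\mathcal F_k$ is $\pi[W^k,\Lambda]\otimes\pi[W^k,\Lambda']$.

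\smallskip
\emph{The marginals do not change.} The map $x\mapsto S^k-x$ is a bijection from $\Lambda$ to $\Lambda'$. So, given $\mathcal F_{k+1}$, the vector $X^k$ has law $\pi[W^{k+1},\Lambda]$ and the vector $Z^k$ has law $\pi[W^{k+1},\Lambda']$. In particular these laws are almost surely well defined. They are also the conditional laws of $X^{k+1}$ and $Z^{k+1}$. By induction, every pair $(X^k,Z^k)$ is a coupling of $X$ and $Z$.

\smallskip
\emph{The curvature doubles.} We have $W^k(z)=\prod_jW^k_j(z_j)$, where each factor is smooth and positive on an open interval and zero elsewhere. For $k=1$ this interval is $(-1,S^0_j+1)$, and on it
\[
(\log W^1_j)''(t)=-\psi'(t+1)-\psi'(S^0_j-t+1)\le-\eta,
\qquad \eta=\min_j\psi'(S^0_j+2)>0 .
\]
The recursion for $W^k$ then gives
\begin{equation}\label{eq:curv}
(\log W^k_j)''\le-2^{k-1}\eta\qquad\text{for all }k\ge1 .
\end{equation}

\smallskip
\emph{Large differences become unlikely.} If $f''\le-M$ on $[b,a]$ and $0<\gamma<a-b$, then
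\begin{align}\label{eq:exchange}
f(a-\gamma)+f(b+\gamma)-f(a)-f(b)
&=\int_0^\gamma\big(f'(b+t)-f'(a-\gamma+t)\big)\,dt\\
&\ge M\gamma\,(a-b-\gamma).\notag
\end{align}
For $c\in\cC$ and $\varepsilon>0$, consider the open set
\[
U_{c,\varepsilon}=\{r\in V:\ \operatorname{sign}(c_j)\,r_j>|c_j|+\varepsilon\ \text{ for all }j\in\supp c\}.
\]
Suppose that $k\ge1$, that $x-z\in U_{c,\varepsilon}$, and that $W^k(x)W^k(z)>0$. For each $j\in\supp c$, apply \eqref{eq:exchange} to $f=\log W^k_j$ with $\{a,b\}=\{x_j,z_j\}$ and $\gamma=|c_j|\ge1$. By \eqref{eq:curv},
\[
W^k(x-c)\,W^k(z+c)\ \ge\ \exp(2^{k-1}\eta\varepsilon)\,W^k(x)\,W^k(z).
\]
The map $(x,z)\mapsto(x-c,z+c)$ is a bijection of $\Lambda\times\Lambda'$. Summing over these pairs and taking expectations, we find
\[
\PP(X^k-Z^k\in U_{c,\varepsilon})\le\E\exp(-2^{k-1}\eta\varepsilon).
\]
The right side tends to zero as $k\to\infty$, by dominated convergence.

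\smallskip
The laws of the pairs $(X^k,Z^k)$ have fixed marginals, so a subsequence converges weakly to a coupling of $X$ and $Z$. Since $U_{c,\varepsilon}$ is open, $\PP(X-Z\in U_{c,\varepsilon})=0$ in this coupling. The countably many sets $U_{c,1/i}$, for $c\in\cC$ and $i\ge1$, cover all the vectors of $V$ that are not small.
\end{proof}

\section{The main bound and ratios of hypergeometric polynomials}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the coupling of Proposition~\ref{prop:coupling}. By Lemma~\ref{lem:small}, the vector $X-Z$ lies almost surely in the compact convex set $m\cdot\conv(\cC)$, and so does its expectation. By Proposition~\ref{prop:mean}, the same set contains $\E Z-\mu$. Adding the two vectors proves the first assertion.

We also have $|X_j-Z_j|\le m\Delta$ and
\[
\Var Z_j\le\E Z_j+1\le\mu_j+m\Delta+1 .
\]
The triangle inequality for standard deviations gives the last assertion.
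\end{proof}

Let $A$ be an integer matrix with columns $a_1,\dots,a_n$ and first row $(1,\dots,1)$, and let $L=\ker_\Z(A)$. The normalizing constant of $X$ is the $A$-hypergeometric polynomial
\[
\Phi_b(y)=\sum_{x\in\N^n,\ Ax=b}\ \prod_{j=1}^n\frac{y_j^{x_j}}{x_j!},\qquad b=Au .
\]
Since $\partial\Phi_b/\partial y_j=\Phi_{b-a_j}$, Theorem~\ref{thm:main} has the following reformulation.

\begin{corollary}
For every $b\in A\N^n$, every $y\in\R^n_{>0}$ and every $j$,
\[
\Big|\,y_j\,\frac{\Phi_{b-a_j}(y)}{\Phi_b(y)}-\mu_j\Big|\le2m\Delta .
\]
\end{corollary}

This holds up to the boundary of the cone spanned by $A$, and also next to the holes of the semigroup $A\N^n$.

\section{Finite de Finetti theorems}\label{sec:definetti}

The empirical distribution $X/N$ fluctuates on the scale $N^{-1/2}$. To obtain an error of order $1/N$, we have to use that these fluctuations cancel to first order. For probability vectors $p$ and $q$, write $D(p\|q)=\sum_jp_j\log(p_j/q_j)$.

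\begin{lemma}\label{lem:mixture}
Let $p$ be a random probability vector on $\{1,\dots,n\}$ that takes finitely many values, and let $\bar p=\E p$. Then
\[
\dtv\big(\E[p^{\otimes k}],\,\bar p^{\otimes k}\big)\le\frac k{\sqrt2}\;\E D(p\|\bar p).
\]
\end{lemma}

\begin{proof}
After deleting letters that never occur, we may assume that $\bar p$ is positive. Fix a value of $p$ and a set $B$ of words of length $k$. Put
\[
h=p-\bar p,\qquad r_s=\bar p+sh,\qquad F(s)=r_s^{\otimes k}(B),\qquad G(s)=D(r_s\|\bar p).
\]
Then $G(0)=G'(0)=0$, and $G''(s)=\sum_jh_j^2/r_{s,j}$ for $0\le s<1$.

Fix such an $s$. Let $\omega$ have law $r_s^{\otimes k}$, and let $\xi_i=h_{\omega_i}/r_{s,\omega_i}$. The variables $\xi_i$ are independent, with mean zero and variance $G''(s)$. Differentiating the product measure twice gives
\[
F''(s)=\E[\mathbf 1_B(\omega)\,\Xi],\qquad\text{where }\ \Xi=\sum_{i\ne i'}\xi_i\xi_{i'} .
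\]
Here $\E\Xi=0$ and $\E\Xi^2=2k(k-1)G''(s)^2$. Therefore
\[
|F''(s)|\le\tfrac12\,\E|\Xi|\le\frac k{\sqrt2}\,G''(s).
\]
Integrating twice, we obtain
\[
|F(1)-F(0)-F'(0)|\le\frac k{\sqrt2}\,D(p\|\bar p).
\]
Finally, average over $p$. The term $F'(0)$ is linear in $h$, so its average is zero.
\end{proof}

\begin{lemma}\label{lem:entropy}
For every $j$ with $\E X_j>0$,
\[
\E\Big[X_j\log\frac{X_j}{\E X_j}\Big]\le10\,m\Delta .
\]
\end{lemma}

\begin{proof}
For $x\ge0$ and $t>0$ we have $0\le x\log(x/t)-x+t\le(x-t)^2/t$. Using the first inequality at $x=\E X_j$ and the second at $x=X_j$, we get
\[
\E\Big[X_j\log\frac{X_j}{\E X_j}\Big]
\le\E\Big[X_j\log\frac{X_j}t-X_j+t\Big]\le\frac{\E(X_j-t)^2}t .
\]
Put $\rho=m\Delta\ge1$ and $\tau=\E Z_j+1>0$, and choose $t=\tau+\rho$. In the coupling of Proposition~\ref{prop:coupling},
\[
X_j-t=(Z_j-\E Z_j)+(X_j-Z_j-1-\rho).
\]
The first summand has second moment at most $\tau$, by Proposition~\ref{prop:mean}. The second has absolute value at most $2\rho+1\le3\rho$. The triangle and Cauchy--Schwarz inequalities now give
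\[
\frac{\E(X_j-t)^2}t\le\frac{(\sqrt\tau+3\rho)^2}{\tau+\rho}\le1+9\rho\le10\rho .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:definetti}]
Let $p=X/N$ and $\bar p=\E p$. Given its type $X$, the word $\omega$ is a uniformly random arrangement of its letters. Thus $\omega_1,\dots,\omega_k$ are drawn without replacement from an urn with composition $X$.

Diaconis and Freedman \cite[Theorem 4]{DF80} proved that, for an urn with $N$ balls of $n$ kinds, the laws of $k$ draws with and without replacement are at distance at most $nk/N$. (Their norm is $2\dtv$.) Hence
\[
\dtv\big(Q_k,\,\E[p^{\otimes k}]\big)\le n\,\frac kN .
\]
By Lemmas~\ref{lem:mixture} and~\ref{lem:entropy},
\[
\dtv\big(\E[p^{\otimes k}],\,\bar p^{\otimes k}\big)\le\frac{10}{\sqrt2}\,nm\Delta\,\frac kN .
\]
By Theorem~\ref{thm:main},
\[
\dtv\big(\bar p^{\otimes k},\,(\mu/N)^{\otimes k}\big)\le\frac k{2N}\,\|\E X-\mu\|_1\le nm\Delta\,\frac kN .
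\]
Since $2+10/\sqrt2<10$, these three estimates prove the theorem.
\end{proof}

Now let $\sigma$ be any map from $\{1,\dots,n\}$ to an abelian group, and take
\[
L=\Big\{v\in\Z^n:\ \sum_jv_j=0,\ \ \sum_jv_j\,\sigma(j)=0\Big\}.
\]
Two words of length $N$ have the same value of $\sigma(\omega_1)+\dots+\sigma(\omega_N)$ exactly when their types are congruent modulo $L$. The case $L=0$ is ordinary exchangeability, which is treated in \cite{DF80}, so we continue to assume that $m\ge1$.

Let $\mathcal E$ be the set of probability vectors $q$ that minimize $\sum_j q_j\log(q_j/y_j)$ among the probability vectors in $q+V$. This is the extended exponential family determined by $L$ and $y$ \cite{Lauritzen}. If $\sigma$ takes values in $\Z^d$, its positive members are the distributions $q_j\propto y_je^{\langle\theta,\sigma(j)\rangle}$ with $\theta\in\R^d$.

\begin{corollary}
Let $P$ be a probability distribution on $\{1,\dots,n\}^N$ of the form
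\[
P(\omega)=y_{\omega_1}\cdots y_{\omega_N}\,f\big(\sigma(\omega_1)+\dots+\sigma(\omega_N)\big),
\]
and let $P_k$ be the law of the first $k$ letters. There is a probability measure $\nu$ on $\mathcal E$ such that, for all $1\le k\le N$,
\[
\dtv\Big(P_k,\ \int q^{\otimes k}\,d\nu(q)\Big)\le10\,nm\Delta\,\frac kN .
\]
\end{corollary}

\begin{proof}
Given the value of the statistic, the word has the law considered in Theorem~\ref{thm:definetti}, and the corresponding vector $\mu/N$ belongs to $\mathcal E$. Let $\nu$ be the law of this vector under $P$, and average the bound of the theorem.
\end{proof}

\section{Questions that remain open}

We have not determined the best constant in Theorem~\ref{thm:main}. By Example~\ref{ex:sharp}, the supremum of $\|\E X-\mu\|_\infty$ over all models with given $m$ and $\Delta$ lies between $m\Delta$ and $2m\Delta$. Our proof applies Lemma~\ref{lem:small} twice, once to $X-Z$ and once to $\E Z-\mu$, and we do not know whether both terms can be extremal in the same model.

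The order $k/N$ in Theorem~\ref{thm:definetti} cannot be improved in general, since it is already attained by sampling from an urn with two colors \cite{DF80}. We do not know the optimal dependence on $n$ and $m$. Because our constant grows with $n$, the theorem does not cover infinite alphabets, where the problem of Diaconis and Freedman calls for further hypotheses.

\end{document}
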